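\documentclass[prl,aps,twocolumn,letterpaper]{revtex4}
\usepackage{amsmath}

\begin{document}

\def\q{{\bf q}}
\def\k{{\bf k}}
\def\Q{{\bf Q}}
\def\r{{\bf r}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\dg{\dagger}
\def\up{\uparrow}
\def\dn{\downarrow}

\title{Measuring the D-Wave Pair Spectrum of the Hubbard Model Exactly with Bragg Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Bragg scattering can measure the pair spectral function of the doped Hubbard model directly. The signal is the number of doubly occupied sites scattered to quasimomentum $(\pi,\pi)$. Its growth rate equals the pair-removal spectrum shifted by $U-2\mu$, up to known Bose factors and a term that is exponentially small at low temperature. The relation has no vertex corrections at any interaction strength, temperature, system size or momentum transfer. A sideband of the ordinary Bragg probe in a modulated lattice selects the d-wave channel. This sideband contains a sharp line of extensive weight if and only if there is d-wave long-range order, and the modulation phase reveals the sign change of the order parameter. We also prove a lower bound on the ordinary absorption at this line, which holds in a trap and for algebraic order.
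\end{abstract}


\maketitle

\section{Introduction}

Fermions in an optical lattice realize the Hubbard model, and a central aim of these experiments is to learn whether the doped model is a d-wave superfluid~\cite{Hofstetter}. Light conserves the number of atoms while the order parameter changes it, so pairing usually has to be inferred. Boyd, Galitski and Yakovenko~\cite{BGY} proposed to infer it from Bragg scattering. They computed the density and spin responses of a BCS state at zero temperature, treated the phase mode in the random phase approximation, and argued that the resulting patterns in momentum space identify d-wave pairing. Reading such patterns requires a theory of the quasiparticles, which is lacking at strong coupling.

Here we replace the inference by an identity. If one counts Bragg-scattered pairs instead of Bragg-scattered atoms, the signal is the pair spectral function of the interacting system, resolved in momentum, frequency and pairing symmetry. This is our main result, Eq.~(\ref{main}). It holds in the normal state as well as in the superfluid, and it gives a necessary and sufficient, phase-sensitive test for d-wave order, Eqs.~(\ref{line}) and (\ref{squid}). A further result, Eq.~(\ref{absorb}), needs only a measurement of heating and tolerates a trap.

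Earlier proposals have used lattice modulation within BCS theory~\cite{Pekker}, or have measured equal-time pair correlations by interferometry and local control~\cite{Kitagawa,Schlomer,Mark,Weitenberg}. For the pair spectrum, the closest proposal is that of Bermes et al.~\cite{Bermes}. It prepares the attractive model in place of the repulsive one~\cite{Ho} and uses a spin-flip probe that mixes angular momentum channels. Other routes are coincidence photoemission~\cite{Bohrdt,Devereaux} and tunneling into a second superconductor~\cite{Scalapino}. Our scheme acts on the repulsive sample itself with spin-independent light.

The tool we use is Yang's $\eta$ operator~\cite{Yang}. Zhang~\cite{Zhang} and Demler et al.~\cite{Demler} showed that it gives a pole at $U-2\mu$ in the density response of an s-wave superconductor, with a residue that vanishes in the normal state. Nayak~\cite{Nayak} placed d-wave pairing and the staggered current in one multiplet of this symmetry, and Lee and Nagaosa~\cite{LeeNagaosa} found a related mode in slave-boson theory. A d-wave analog of Zhang's pole is therefore expected from these works. Kaneko et al.~\cite{Kaneko} showed that light can create $\eta$ pairs. To our knowledge, the exact rate of this process, and its use as a spectrometer for pairs, have not been given before.

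\section{Bragg Scattering}

We set $\hbar$, $k_B$ and the lattice spacing to one and denote time by $\tau$. The square lattice has $V$ sites, $\Q=(\pi,\pi)$, and $s_i=e^{i\Q\cdot\r_i}=\pm1$. A Bragg probe is a perturbation
\begin{equation}
H'=\frac{\lambda}{2}\left(Ye^{-i\Omega\tau}+Y^\dg e^{i\Omega\tau}\right),
\label{probe}
\end{equation}
where $Y$ conserves the atom number $N$. For two beams crossing in a static lattice, $Y$ is a Fourier component of the density.

To reach the d-wave channel we work on a sideband. Let the lattice depths be modulated, so that the hopping along $a=x,y$ is $t_a(\tau)=t[1+m_a\cos(\nu\tau+\phi_a)]$. Let the beams produce the potential $v_0\cos[(\Q+\q)\cdot\r_i-\nu'\tau]$, with $\nu'=\nu+\Omega$. The unitary transformation $\exp(i\sum_i\theta_in_i)$, with
\[
\theta_i=-(v_0/\nu')\sin[(\Q+\q)\cdot\r_i-\nu'\tau],
\]
removes this potential. To first order in $v_0$ it adds to each bond the term
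\[
-it_a(\tau)(\theta_i-\theta_j)\sum_\sigma(c^\dg_{i\sigma}c_{j\sigma}-c^\dg_{j\sigma}c_{i\sigma}).
\]
When $\nu$ is large compared with $t$, $U$ and $\Omega$, and avoids interband resonances, the fast terms average out to leading order in $1/\nu$. What remains is Eq.~(\ref{probe}) with $\lambda=2tv_0/\nu'$ and
\begin{align}
Y&=\sum_{i,a}f_a\,e^{i\q\cdot(\r_i+\hat a/2)}J_{i,i+\hat a},\label{Y}\\
J_{ij}&=\frac{s_i}{2}\sum_\sigma(c^\dg_{i\sigma}c_{j\sigma}-c^\dg_{j\sigma}c_{i\sigma}).\nonumber
\end{align}
The form factor $f_a=m_ae^{i\phi_a}\cos(q_a/2)$ is set by the modulation. Driven staggered currents of this kind were considered in Ref.~\cite{Hemmerich}. The results below take $Y$ as given and do not depend on how it is produced.

After the probe, the lattice is frozen and the doubly occupied sites are converted to molecules. Their momentum distribution can be imaged after time of flight~\cite{Winkler}. The number found at quasimomentum $\Q$ is
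\begin{equation}
N_\Q=\frac{\eta^\dg\eta}{V},\qquad \eta=\sum_is_i\,c_{i\dn}c_{i\up}.
\end{equation}
We calculate the rate at which the probe increases $N_\Q$.

\section{Hamiltonian and Response Functions}

The Hubbard Hamiltonian, with the chemical potential included, is
\begin{equation}
K=-t\sum_{\langle ij\rangle\sigma}(c^\dg_{i\sigma}c_{j\sigma}+{\rm h.c.})+U\sum_in_{i\up}n_{i\dn}-\mu N.
\end{equation}
The anticommutation rules give
\begin{equation}
\Big[\eta,\sum_\sigma c^\dg_{i\sigma}c_{j\sigma}\Big]=s_ib_{ij},\quad
b_{ij}=c_{i\dn}c_{j\up}+c_{j\dn}c_{i\up},
\label{basic}
\end{equation}
where $b_{ij}=b_{ji}$ removes a singlet. Since $s_i+s_j=0$ on a bond, the hopping commutes with $\eta$. This leads to Yang's relations~\cite{Yang},
\begin{equation}
[K,\eta^\dg]=\omega\eta^\dg,\quad \omega=U-2\mu,\quad [\eta,\eta^\dg]=V-N.
\label{algebra}
\end{equation}
In particular, $N_\Q$ is conserved. We take $\omega>0$, the hole-doped side. Electron doping follows by a particle-hole transformation.

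To each probe we associate two pair operators,
\begin{equation}
\Delta=[\eta,Y],\qquad \bar\Delta=[\eta,Y^\dg].
\end{equation}
Equation~(\ref{basic}) gives $[\eta,J_{ij}]=b_{ij}$, so for the sideband
\begin{equation}
\Delta=\sum_{i,a}f_a\,e^{i\q\cdot(\r_i+\hat a/2)}\,b_{i,i+\hat a}.
\label{Delta}
\end{equation}
At $\q=0$ this is $2\sum_\k(f_x\cos k_x+f_y\cos k_y)c_{-\k\dn}c_{\k\up}$. Modulating the two axes in antiphase therefore selects the d-wave form factor $\cos k_x-\cos k_y$.

The system is in the Gibbs state $\rho\propto e^{-\beta K}$, with $\beta=1/T$, or in any ground state of $K$ with definite $N$. Let $|m\rangle$ be common eigenstates of $K$, $N$, $N_\Q$ and $\rho$, with probabilities $p_m$. We write $E_{nm}$ for the difference of eigenvalues of $K$ between $|n\rangle$ and $|m\rangle$, and $X_{nm}=\langle n|X|m\rangle$. The pair-removal and pair-addition spectra are
\begin{align}
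S^-(E)&=\frac1V\sum_{mn}p_m|\Delta_{nm}|^2\delta(E-E_{nm}),\nonumber\\
S^+(E)&=\frac1V\sum_{mn}p_m|(\bar\Delta^\dg)_{nm}|^2\delta(E-E_{nm}).
\end{align}

The probe drives the transitions $m\to n$ and $n\to m$ at equal rates. To second order in $\lambda$, the golden rule gives $d\langle N_\Q\rangle/d\tau=(\pi\lambda^2/2)\Gamma(\Omega)$, with
\begin{align}
\Gamma(\Omega)=\sum_{mn}&(p_m-p_n)(N_{\Q,n}-N_{\Q,m})\nonumber\\
&\times|Y_{nm}|^2\delta(\Omega-E_{nm}).
\label{Gamma}
\end{align}
In a finite system the delta functions are integrated against the power spectrum of the pulse.

Our main result is that, for every number-conserving $Y$ and every $\Omega>0$,
\begin{equation}
\boxed{\begin{aligned}
\Gamma(\Omega)=(1-e^{-\beta\Omega})\big[&(1+n_B)\,S^-(\Omega-\omega)\\
&-n_B\,S^+(\Omega+\omega)\big],
\end{aligned}}
\label{main}
\end{equation}
where $n_B=1/(e^{\beta\omega}-1)$. At zero temperature this is simply $\Gamma(\Omega)=S^-(\Omega-\omega)$.

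To prove it, note that $p_n=e^{-\beta\Omega}p_m$ in Eq.~(\ref{Gamma}), and that $(N_{\Q,n}-N_{\Q,m})Y_{nm}=[N_\Q,Y]_{nm}$. Hence
\begin{equation}
\Gamma(\Omega)=\frac{1-e^{-\beta\Omega}}{V}\int\frac{d\tau}{2\pi}e^{i\Omega\tau}\langle Y^\dg(\tau)[\eta^\dg\eta,Y]\rangle,
\label{FT}
\end{equation}
with $Y^\dg(\tau)=e^{iK\tau}Y^\dg e^{-iK\tau}$. The commutator is
\begin{equation}
[\eta^\dg\eta,Y]=\eta^\dg\Delta-\bar\Delta^\dg\eta.
\end{equation}

The operators $\eta$ and $\eta^\dg$ can be eliminated from the average. Equation~(\ref{algebra}) implies $\rho\eta^\dg=e^{-\beta\omega}\eta^\dg\rho$, so $\langle\eta^\dg Z\rangle=e^{-\beta\omega}\langle Z\eta^\dg\rangle$ for any operator $Z$. Rearranging this relation and its adjoint gives
\begin{equation}
\langle\eta^\dg Z\rangle=n_B\langle[Z,\eta^\dg]\rangle,\quad
\langle Z\eta\rangle=n_B\langle[\eta,Z]\rangle.
\label{KMS}
\end{equation}
At $T=0$ these hold with $n_B=0$, because $\eta$ lowers $K$ and so annihilates every ground state. Equation~(\ref{algebra}) also gives
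\[
[Y^\dg(\tau),\eta^\dg]=e^{-i\omega\tau}\Delta^\dg(\tau),\quad
[\eta,Y^\dg(\tau)]=e^{i\omega\tau}\bar\Delta(\tau).
\]

In the first term of the average, we commute $\eta^\dg$ to the left and apply Eq.~(\ref{KMS}) with $Z=Y^\dg(\tau)\Delta$:
\begin{align}
\langle Y^\dg(\tau)\eta^\dg\Delta\rangle={}&(1+n_B)e^{-i\omega\tau}\langle\Delta^\dg(\tau)\Delta\rangle\nonumber\\
&+n_B\langle Y^\dg(\tau)[\Delta,\eta^\dg]\rangle.
\label{first}
\end{align}
In the second, we apply it with $Z=Y^\dg(\tau)\bar\Delta^\dg$:
\begin{align}
\langle Y^\dg(\tau)\bar\Delta^\dg\eta\rangle={}&n_Be^{i\omega\tau}\langle\bar\Delta(\tau)\bar\Delta^\dg\rangle\nonumber\\
&+n_B\langle Y^\dg(\tau)[\eta,\bar\Delta^\dg]\rangle.
\label{second}
\end{align}
The last terms of these two equations are particle-hole correlators of the interacting system, which we cannot evaluate. However, $\bar\Delta^\dg=[Y,\eta^\dg]$, and the Jacobi identity gives
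\begin{equation}
[\eta,\bar\Delta^\dg]=[\Delta,\eta^\dg]+[Y,V-N]=[\Delta,\eta^\dg].
\end{equation}
They therefore cancel when Eq.~(\ref{second}) is subtracted from Eq.~(\ref{first}). Inserting the difference into Eq.~(\ref{FT}) yields Eq.~(\ref{main}).

Equation~(\ref{main}) is the rate one would write for transferring pairs into a free bosonic level of energy $\omega$. The $\eta$ mode thus serves as the reference superconductor of a pair-tunneling experiment~\cite{Scalapino}, although it occupies the same sites as the sample. Only Eq.~(\ref{algebra}) was used. The result therefore extends to any real hopping between two sublattices, including ladders, bilayers and box boundaries, and to arbitrary Zeeman and spin-exchange terms.

As a check, take two sites with $t=0$, $U>0$ and $Y=J_{12}$. The only transition at positive frequency takes the singlet, of probability $p$, to $\eta^\dg|0\rangle/\sqrt2$, with unit matrix element. Equation~(\ref{Gamma}) then gives $\Gamma=(1-e^{-\beta U})p\,\delta(\Omega-U)$. In Eq.~(\ref{main}), $S^-$ and $S^+$ each contribute $p\,\delta(\Omega-U)$, from emptying the singlet and from filling it. The Bose factors combine to give the same answer.

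We will also need a bound on the width of the pair spectra. Let $\cL X=[K,X]$, and define
\begin{align}
(X,Z)&=\langle[X^\dg,\cL Z]\rangle=\langle[(\cL X)^\dg,Z]\rangle\nonumber\\
&=\sum_{mn}(p_m-p_n)E_{nm}X^*_{nm}Z_{nm}.
\label{inner}
\end{align}
This form is positive semidefinite, and $\cL$ is self-adjoint with respect to it. For $E=E_{nm}$ we have
\[
(p_m+p_n)E^2=(p_m-p_n)E\cdot E\coth(\beta E/2),
\]
and $E\coth(\beta E/2)\le2T+|E|$. With $|X|^2\equiv\langle X^\dg X+XX^\dg\rangle$, the Cauchy-Schwarz inequality then gives
\begin{equation}
|\cL X|^2\le2T(X,X)+\sqrt{(X,X)(\cL X,\cL X)}.
\label{slow}
\end{equation}

The right side contains only nested commutators, as in Ref.~\cite{Horsch}. If $X$ is a sum of $O(V)$ bounded local terms, each even in the fermion operators, it is $O(V)$. Applying this to $\Delta$ and $\bar\Delta^\dg$ for the density or sideband probe, we obtain
\begin{equation}
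\int dE\,E^2S^\pm(E)\le c.
\label{moment}
\end{equation}
Here and below, $c$ denotes constants independent of $V$ and $\q$. They may depend on the couplings, on $\omega$, and on an upper bound for $T$. In particular, the $S^+$ term of Eq.~(\ref{main}) has total weight at most $cn_B/\omega^2$ on $\Omega>0$. For $T\ll\omega$, the data thus give $S^-(E)$ at all $E>-\omega$ with an exponentially small error.

\section{Discussion}

Consider first the unmodulated probe, $Y=\sum_is_ie^{i\q\cdot\r_i}n_i$. Here $\Delta=2\sum_ie^{i\q\cdot\r_i}c_{i\dn}c_{i\up}$, so the pair count measures the on-site s-wave spectrum. The spin density commutes with $\eta$ and gives no count at all. The d-wave spectrum appears on the sideband, through Eq.~(\ref{Delta}).

In each channel the total weight of $S^-$ is the pair structure factor $\cS=\langle\Delta^\dg\Delta\rangle/V$. For $0<\epsilon\le\omega$ we claim that
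\begin{align}
\Big|\int_{|\Omega-\omega|<\epsilon}\Gamma\,d\Omega-\cS\Big|&\le c\,(\epsilon^{-2}+\sqrt{\cS}),\nonumber\\
\int_{\Omega>0,\ |\Omega-\omega|\ge\epsilon}|\Gamma|\,d\Omega&\le c\,\epsilon^{-2}.
\label{window}
\end{align}
Indeed, Eq.~(\ref{moment}) bounds the weight of $S^-$ at $|E|\ge\epsilon$ by $c/\epsilon^2$, and the $S^+$ term has already been bounded. The factor multiplying $S^-$ in Eq.~(\ref{main}) is $u(\Omega)=(1-e^{-\beta\Omega})/(1-e^{-\beta\omega})\le1+n_B$. It is increasing and concave, with $u(0)=0$ and $u(\omega)=1$, so $|u-1|\le|\Omega-\omega|/\omega$. Replacing $u$ by one therefore costs at most $\omega^{-1}\int|E|S^-dE\le c\sqrt{\cS}$. This proves Eq.~(\ref{window}).

Now set $\q=0$ and let $V\to\infty$ along any sequence for which $P=\lim\langle\Delta^\dg\Delta\rangle/V^2$ exists. By definition, $P>0$ means off-diagonal long-range order in the channel $\Delta$. Dividing Eq.~(\ref{window}) by $V$ gives
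\begin{equation}
\frac{\Gamma(\Omega)}{V}\longrightarrow P\,\delta(\Omega-U+2\mu).
\label{line}
\end{equation}
A line of extensive weight is present if and only if the system is ordered in that channel, and there is no extensive background. An antiferromagnet, a stripe state or a d-density wave cannot produce the line unless it also has this pair order.

The sign of the order parameter follows from the modulation phase. Take $(f_x,f_y)=m(1,e^{i\phi})$, and let $\Delta_{s,d}=\sum_i(b_{i,i+\hat x}\pm b_{i,i+\hat y})$. Then
\[
\Delta=\frac m2\left[(1+e^{i\phi})\Delta_s+(1-e^{i\phi})\Delta_d\right].
\]
In a state invariant under $90^\circ$ rotations the cross terms vanish, and
\begin{equation}
P(\phi)=m^2\left[P_s\cos^2\frac\phi2+P_d\sin^2\frac\phi2\right],
\label{squid}
\end{equation}
where $P_s$ and $P_d$ are the values of $P$ for $\Delta_s$ and $\Delta_d$. A pure d-wave superfluid is dark at $\phi=0$ and brightest at $\phi=\pi$. An extended s-wave superfluid behaves oppositely. This is the shift seen in a corner SQUID~\cite{Wollman}, with $\phi$ in place of the flux.

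Equation~(\ref{window}) is also informative without true order. Whenever $\cS$ is large, the spectrum consists mainly of a peak of area close to $\cS$ and width $O(\cS^{-1/2})$. The line thus grows and narrows as pair correlations build up above the transition. If they decay as $r^{-\alpha}$ in a box of side $L$, its area scales as $L^{2-\alpha}$, which measures the Berezinskii-Kosterlitz-Thouless exponent.

The same bound bears on the collective mode. In the d-wave density response, the Anderson-Bogoliubov mode overlaps the quasiparticle continuum~\cite{BGY}. In the pair channel of a compressible superfluid with broken symmetry, $\cS$ grows at least as $1/q$ at $T=0$, and as $1/q^2$ at $T>0$ in three dimensions~\cite{PS}. The weight farther than any fixed $\epsilon$ from the line stays bounded. The continuum at finite energy is therefore a vanishing fraction of the signal as $\q\to0$, leaving the low-energy fluctuations of the condensate. We do not derive their line shape.

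We next show that the line is also present in ordinary absorption, even when Eq.~(\ref{algebra}) is weakly broken. Add to $K$ a trap $\sum_iv_in_i$ and a diagonal hopping $t'$, and take an equilibrium state of the full Hamiltonian. Focus the $\q=0$ sideband on a spot of radius $\ell$, with a real amplitude $g_i=G(\r_i/\ell)$, where $G$ is a fixed Lipschitz function of compact support. Then
\[
Y=\sum_{\langle ij\rangle}f_ag_{ij}J_{ij},\qquad g_{ij}=\frac{g_i+g_j}2,
\]
where $a$ is the direction of the bond. The effective number of illuminated sites is $M=\sum_ig_i^2$, of order $\ell^2$.

We measure $v_i$ from the center of the spot, so that $\mu$ in $\omega$ is the local chemical potential. Let $\bar v$ be the largest $|v_i|$ on the spot and a border of fixed width around it. In units with $t=1$, the small parameter is
\[
\gamma=\ell^{-1}+\bar v+|t'|\le1.
\]
The pair field and hole density of the spot are
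\[
D=\frac1M\sum_{\langle ij\rangle}f_ag_{ij}^2b_{ij},\qquad
h=\frac1M\sum_ig_i^2(1-n_i).
\]
A pulse with carrier $\omega$ and envelope $e^{-\epsilon\tau}$, averaged over its phase, deposits the energy $\lambda^2MW/4\epsilon^2$, where
\begin{equation}
W=\frac1M\sum_{mn}\frac{(p_m-p_n)E_{nm}|Y_{nm}|^2}{1+(E_{nm}-\omega)^2/\epsilon^2}.
\end{equation}
For every $\epsilon>0$ and every $0<\delta\le1$ we claim that
\begin{equation}
W\ge\omega\left[\frac{2\langle D^\dg D\rangle}{\delta}-\frac{\langle D^\dg hD\rangle}{\delta^2}\right]-\frac{c}{\delta^2}\left(\gamma+\frac{\gamma^2}{\epsilon^2}\right),
\label{absorb}
\end{equation}
with $c$ independent of $\ell$, $\gamma$, $\epsilon$ and $\delta$.

The proof is a variational estimate in the spirit of Mazur's~\cite{Mazur}. Call $X$ a block average if $MX$ is a sum of $O(M)$ bounded, even, local terms within a fixed distance of the spot. Block averages have norm $O(1)$. If $X$ and $Z$ are block averages, so are $X^\dg$, $\cL X$ and $[X,Z]_M\equiv M[X,Z]$. Two examples are
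\[
y=Y/M,\qquad e=\frac1M\sum_ig_is_ic_{i\dn}c_{i\up}.
\]
Direct commutation gives
\begin{equation}
[e,y]_M=D,\quad[e,e^\dg]_M=h,\quad\cL e^\dg=\omega e^\dg+\gamma R.
\label{local}
\end{equation}
Here $R$ is a block average, since each remaining term in $\cL e^\dg$ carries a factor $g_i-g_j$, $v_i$ or $t'$.

Call a block average small if $|X|\le c\gamma$. Equation~(\ref{slow}) gives $|\cL X|^2\le c/M\le c\gamma^2$, so every $\cL X$ is small. The last relation in Eq.~(\ref{local}) then shows that $e$ is small.

Define the order of a product of block averages as its number of small factors plus its explicit power of $\gamma$. Interchanging two factors changes the product by $O(1/M)=O(\gamma^2)$ in norm. We may therefore move small factors to the two ends and apply the Cauchy-Schwarz inequality. It follows that a product of order at least one has expectation $O(\gamma)$, and a product of order at least two has expectation $O(\gamma^2)$.

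As a trial operator take $A=e^\dg D$, and let
\[
B=(\cL-\omega)A=\gamma RD+e^\dg\cL D.
\]
Every term of $B$ and of $\cL B$ contains either an explicit $\gamma$ or two small factors. By the Leibniz rule, the bracket of two products replaces one factor from each by their bracket. Each $B^\dg$ or $\cL B$ inside a bracket thus still contributes at least one to the order. Consequently $\langle[B^\dg,y]_M\rangle$ and $\langle[B^\dg,A]_M\rangle$ are $O(\gamma)$, while $\langle[B^\dg,\cL B]_M\rangle=O(\gamma^2)$.

In $[A^\dg,y]_M$ and $[A^\dg,A]_M$, the only terms with no surviving $e$ or $e^\dg$ are $D^\dg D$ and $D^\dg hD$, respectively. Equation~(\ref{inner}) now gives
\begin{align}
M(A,y)&=\omega\langle D^\dg D\rangle+O(\gamma),\nonumber\\
M(A,A)&=\omega\langle D^\dg hD\rangle+O(\gamma),\label{three}\\
M(B,B)&=O(\gamma^2).\nonumber
\end{align}
Finally, put $F=1+(\cL-\omega)^2/\epsilon^2$, so that $W=M(y,F^{-1}y)$. Expanding $(z,F^{-1}z)\ge0$ for $z=y-FA/\delta$ gives
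\[
\frac WM\ge\frac2\delta\,{\rm Re}(A,y)-\frac{(A,A)+(B,B)/\epsilon^2}{\delta^2}.
\]
Together with Eq.~(\ref{three}), this proves Eq.~(\ref{absorb}).

Since $h\le1$, the choice $\delta=1$ gives
\[
\omega\langle D^\dg D\rangle\le W+c(\gamma+\gamma^2/\epsilon^2).
\]
A measured heating rate therefore limits the pair coherence across the spot. If the hole density is sharp and positive, taking $\delta$ equal to it raises the guaranteed weight to $\omega\langle D^\dg D\rangle/\delta$, the form of Zhang's residue~\cite{Zhang}.

For algebraic order, $\langle D^\dg D\rangle\sim\ell^{-\alpha}$ and that residue vanishes as $\ell\to\infty$. Nevertheless, if $\gamma=O(1/\ell)$, we may take $\epsilon$ to be a large multiple of $\ell^{\alpha/2-1}$. The broadened peak height $W/\epsilon$ then grows at least as $\ell^{1-3\alpha/2}$. It diverges throughout the two-dimensional superfluid phase, where $\alpha\le1/4$~\cite{NK}.

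These results have limits. They are statements of second order in $\lambda$. Equation~(\ref{main}) requires the $\eta$ symmetry, so it applies to a box potential and not to an ordinary $t'$. When the symmetry is weakly broken we have proved only Eq.~(\ref{absorb}), which is a necessary condition for order and not a sufficient one. Away from the condensate line the pair count is not extensive, so many runs must be averaged. Equation~(\ref{KMS}) shows that the equilibrium count it competes with is only $n_B\langle V-N\rangle/V$. We make no claim about where the Hubbard model is in fact superfluid.

\section{Conclusion}

We have derived an exact relation between a Bragg signal and the pair spectral function of the Hubbard model. The rate at which pairs are scattered to $(\pi,\pi)$ reproduces the pair-removal spectrum, shifted by $U-2\mu$, at the momentum set by the beams and in the symmetry channel set by the lattice modulation. No mean-field state, random phase approximation or quasiparticle picture enters.

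The identification of d-wave pairing proposed in Ref.~\cite{BGY} thereby becomes a direct measurement. Long-range order is equivalent to a sharp line of extensive weight, the weight is the squared order parameter, and its dependence on the modulation phase gives the relative sign of the $x$ and $y$ bonds. The same experiment measures pair fluctuations above the transition, and a bound on the absorption carries the line over to trapped gases with algebraic order.

\end{document}
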